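\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,geometry,paralist}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Ptwo}{\mathscr{P}_2(\Rd)}
\newcommand{\W}{\mathbf{W}_2}
\newcommand{\M}{\mathbf{M}_2}
\newcommand{\X}{\bm{X}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\btau}{{\bm{\tau}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
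\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sar}{\stackrel{\bs}{\rightharpoonup}}

\begin{document}

\title[A short proof of the high-frequency limit]{A short proof of the high-frequency limit for non-autonomous gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plazotta and Zinsl showed that the Minimizing Movement scheme yields weak solutions of nonlinear Fokker-Planck equations with a time-periodic, non-convex interaction potential, and that these approach a solution of the averaged equation as the frequency grows. We give a short proof. It tests each step of the scheme with explicit competitors and obtains both limits from one elementary compactness statement, without a theorem of Aubin-Lions type. We also reprove their companion theorem in metric spaces, including the rate of convergence. There, one minimization over a ball takes the place of De Giorgi's interpolation and of the time-dependent Moreau-Yosida theory.
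\end{abstract}

\maketitle

\section{Introduction}

This note is about the \emph{nonlinear Fokker-Planck equation}
\begin{equation}\label{FP}
\partial_t\rho=\Delta\rho^m+\operatorname{div}\Big(\rho\int_\Rd\nabla_xW_{\omega t}(\cdot,y)\rho(t,y)\dd y\Big),\qquad\rho(0)=\rho_0,
\end{equation}
for probability densities on $\Rd$, where $m\ge1$ and the potential oscillates with frequency $\omega>0$. For large $\omega$, one expects the evolution to be governed by the \emph{averaged equation}
\begin{equation}\label{FPlim}
\partial_t\rho=\Delta\rho^m+\operatorname{div}\Big(\rho\int_\Rd\nabla_x\bar W(\cdot,y)\rho(t,y)\dd y\Big),\qquad\rho(0)=\rho_0,\qquad\bar W:=\int_0^1W_t\dd t.
\end{equation}
This was proved by Plazotta and Zinsl \cite{PZ}, and our aim is a simpler proof. We need only the following part of their hypotheses; their quantitative conditions on the time regularity of $W$ play no role.

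\begin{assumption}[The potential]\label{assW}~
\begin{enumerate}[({W}1)]
\item $W\in\mathcal C^{(1,2,2)}([0,\infty)\times\Rd\times\Rd)$ and $W_t(x,y)=W_t(y,x)=W_{t+1}(x,y)$.
\item $|W_t(x,y)|+|\Delta_xW_t(x,y)|\le\kappa(1+|x|^2+|y|^2)$ for a constant $\kappa$.
\item For each compact $\Omega\subset\Rd$ there are $C_\Omega$ and $r\in[0,2)$ with $|\nabla_xW_t(x,y)|\le C_\Omega(1+|y|^r)$ for all $t\ge0$, $x\in\Omega$, $y\in\Rd$.
\item $W_t-\bar W$ is $L$-Lipschitz in $x$ and in $y$, with $L$ independent of $t$.
\end{enumerate}
\end{assumption}

Put $f(z)=z\log z$ if $m=1$ and $f(z)=z^m/(m-1)$ if $m>1$. On the Wasserstein space $(\Ptwo,\W)$, consider the energy
\[
\cF_t=\cU+\cW_t,\qquad\cU(\rho)=\int f(\rho)\dd x,\qquad\cW_t(\rho)=\frac12\iint W_t(x,y)\dd\rho(x)\dd\rho(y),
\]
with $\cU=\infty$ on measures without a density. Let $0=t_0<t_1<\dots\to\infty$ be a partition $\btau$ with steps $\tau_k=t_k-t_{k-1}$ and mesh $|\btau|=\sup_k\tau_k$. The \emph{Minimizing Movement scheme} \cite{JKO} and its interpolation are
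\begin{equation}\label{MM}
\rho^0=\rho_0,\qquad\rho^k\in\operatorname*{argmin}_{\rho\in\Ptwo}\Big[\frac{\W^2(\rho^{k-1},\rho)}{2\tau_k}+\cF_{\omega t_k}(\rho)\Big],\qquad\bar\rho_{\btau,\omega}(t)=\rho^k\ \text{ for }t\in[t_k,t_{k+1}).
\end{equation}
For curves of densities we write $\rho_n\Rightarrow\rho$ if
\[
\rho_n(t)\rightharpoonup\rho(t)\text{ narrowly for every }t\ge0,\qquad\rho_n\to\rho\text{ in }L^m((0,T)\times\Rd)\text{ for every }T>0.
\]
The main theorem of \cite{PZ} is the following; there, the strong convergence is only asserted locally in space.

\begin{thm}[Fokker-Planck equation: existence and averaging]\label{thmFP}
Let $m\ge1$, let Assumption \ref{assW} hold, and let $\rho_0\in\Ptwo$ with $\cF_0(\rho_0)<\infty$.
\begin{enumerate}[(a)]
\item Fix $\omega>0$. The scheme \eqref{MM} is solvable if $|\btau|\le\tau_*$, where $\tau_*>0$ depends only on $\kappa$. If $|\btau_n|\to0$, then $\bar\rho_{\btau_n,\omega}\Rightarrow\rho_\omega$ along a subsequence. Every such limit solves \eqref{FP} in the sense of distributions, and
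\[
\|\rho_\omega\|_{\mathcal C^{1/2}([0,T],\Ptwo)}+\|\rho_\omega^{m/2}\|_{L^2(0,T;H^1(\Rd))}\le C(T,\rho_0)
\]
for every $T>0$, with a constant independent of $\omega$.
\item If $\omega_n\to\infty$ and $\rho_{\omega_n}$ are solutions from (a), then $\rho_{\omega_n}\Rightarrow\rho_\infty$ along a subsequence, and $\rho_\infty$ solves \eqref{FPlim} in the sense of distributions.
\end{enumerate}
\end{thm}

Small steps are understood in \cite{PZ} as well, and they are necessary: for $W=-|x|^2-|y|^2$ and $\tau_k>\frac12$, the infimum in \eqref{MM} is $-\infty$.

The second result of \cite{PZ} concerns energies $\cF_t=\cE+\cP_t$ on a metric space $(\X,\bd)$. A curve $u\in\mathrm{AC}^2([0,\infty);\X)$ is a \emph{curve of steepest descent} for $\cF_t$ if, for all $T>0$,
\begin{equation}\label{balance}
\cF_T(u(T))+\frac12\int_0^T\Big(|u'|^2(t)+|\partial\cF_t|^2(u(t))\Big)\dd t=\cF_0(u(0))+\int_0^T\partial_t\cP_t(u(t))\dd t.
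\end{equation}
We abbreviate $\Phi(\tau,t,z;y):=\frac1{2\tau}\bd^2(z,y)+\cF_t(y)$.

\begin{thm}[Metric gradient flows: existence and averaging]\label{thmAbs}
Let Assumptions \ref{assEP} and \ref{assS} hold, and let $\cF_0(u_0)<\infty$.
\begin{enumerate}[(a)]
\item There is a curve of steepest descent for $\cF_t$ starting at $u_0$.
\item Suppose further that $\cP_t$ is $1$-periodic with mean $\bar\cP=\int_0^1\cP_t\dd t$, and that
\begin{enumerate}[(1)]
\item $\cQ_t:=\cP_t-\bar\cP$ is $L$-Lipschitz on $\X$ for every $t$;
\item for some $\lambda\le0$ and all $z,y_0,y_1\in\X$, there is a curve $(y_s)_{s\in[0,1]}$ from $y_0$ to $y_1$ such that
\begin{equation}\label{convex}
\Phi(\tau,t,z;y_s)\le(1-s)\Phi(\tau,t,z;y_0)+s\Phi(\tau,t,z;y_1)-\frac{1+\lambda\tau}{2\tau}s(1-s)\bd^2(y_0,y_1)
\end{equation}
whenever $t\ge0$, $\tau>0$ and $1+\lambda\tau>0$.
\end{enumerate}
Then there are curves of steepest descent $u_\omega$ for $\cF_{\omega t}$ and $u_\infty$ for $\bar\cF:=\cE+\bar\cP$ starting at $u_0$, and any such curves satisfy
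\[
\bd(u_\omega(t),u_\infty(t))\le C(T,u_0)\,\omega^{-1/2}\qquad\text{for all }t\in[0,T],\ \omega>0.
\]
\end{enumerate}
\end{thm}

In \cite{PZ}, the modulus in \eqref{convex} is a function $\lambda(t)$ bounded from below; we have replaced it by a lower bound.

The proofs in \cite{PZ} carry the theory of Ambrosio, Gigli and Savar\'e \cite{AGS} over to time-dependent energies, following Rossi, Mielke and Savar\'e \cite{RMS} and Ferreira and Valencia-Guevara \cite{FG}. We know of no other proof of the two theorems. In particular, G\"otzmann, Pietschmann and Tribuzio \cite{GPT} note that these high-frequency limits lie outside their recent theory of perturbed minimizing movements.

Our proof of Theorem \ref{thmFP} does not use Theorem \ref{thmAbs}, and it differs from the original in three ways. First, strong compactness follows from Rellich's theorem at fixed times and Fatou's lemma, in the spirit of Ehrling's lemma. This replaces the Aubin-Lions theorem of Rossi and Savar\'e \cite{RS}, which is used in \cite{PZ} in a modified form, together with an auxiliary pseudo-distance. Second, the $H^1$ bound is read off from the remainder in Jensen's inequality, so the internal energy is never differentiated along the heat flow. Third, a single passage to the limit serves for both $|\btau|\to0$ and $\omega\to\infty$. We keep the first variation of Jordan, Kinderlehrer and Otto \cite{JKO}, and the heat flow as a competitor, which is the flow interchange idea of Matthes, McCann and Savar\'e \cite{MMS}. From \cite{PZ} we take the use of the Lipschitz condition for bounds independent of $\omega$, and the pairing of weakly convergent drifts with strongly convergent densities. Variance remainders in Jensen's inequality are classical, compare \cite{LO}, and so is the detection of $H^1$ regularity by nonlocal energies \cite{BBM}.

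For Theorem \ref{thmAbs}(a), the usual tool is De Giorgi's variational interpolation, see \cite{AGS,MR}. Laux \cite{Laux} observes that one intermediate point per step suffices, but selects it by means of De Giorgi's identity. We find a suitable point by one minimization over a ball, which is the device behind Ekeland's principle \cite{Ek}. No continuity or differentiability of the Moreau-Yosida approximation is then needed. Our discrete substitute for the slope appears in \cite[Lemma 3.1.5]{AGS}; Gobbino and Quattrocchi \cite{GQ} prove a similar lower bound for its analogue in the elliptic regularization. For part (b), we derive the evolution variational inequality directly from \eqref{balance}, whereas \cite{PZ} imports it from \cite{FG}. Muratori and Savar\'e \cite{MS} relate these two notions for autonomous flows, and they also use Ekeland's principle in the scheme. The final averaging over periods follows \cite{PZ}.

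Section \ref{secPre} collects notation and tools, including the two facts on autonomous flows that we quote. The existence statements are proved in Section \ref{secAbs} for metric spaces and in Section \ref{secFP} for equation \eqref{FP}. Section \ref{secHF} contains both high-frequency limits. The appendix settles a point that arises only for unequal time steps.

\section{Preliminaries}\label{secPre}

\subsection{Metric spaces}
Let $(\X,\bd)$ be complete and separable. Let $\bs$ be a weaker Hausdorff topology for which $\bd$ is jointly sequentially lower semicontinuous. A curve belongs to $\mathrm{AC}^2([0,\infty);\X)$ if $\bd(u(s),u(t))\le\int_s^tv$ for some $v\in L^2_{\rm loc}([0,\infty))$ and all $s\le t$. The least such $v$ is the \emph{metric derivative} $|u'|$. It and the \emph{local slope} of a functional $\cG$ are given by
\[
|u'|(t)=\lim_{s\to t}\frac{\bd(u(s),u(t))}{|s-t|}\ \text{ for a.e.\ }t,\qquad|\partial\cG|(z)=\limsup_{y\to z}\frac{(\cG(z)-\cG(y))^+}{\bd(z,y)}.
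\]
Fix a base point $u_*$ and put $N(u)=1+\bd^2(u_*,u)$. In both of our settings there is $K\ge1$ with $\cF_t\ge-KN$, and we set $\tau_*=1/(64K)$. Since $N(y)\le2N(z)+2\bd^2(z,y)$, the functional $\Phi(\tau,t,z;\cdot)$ is bounded below and has bounded sublevels for $\tau\le\tau_*$.

\subsection{The Wasserstein space}
For $\X=\Ptwo$ and $\bd=\W$, the topology $\bs$ is the narrow one and $u_*$ is the Dirac mass at $0$. Thus $N=1+\M$, where $\M(\rho)=\int|x|^2\dd\rho$. Sublevels of $\M$ are narrowly compact. On them, $\cU$ and the entropy $\cH(\rho)=\int\rho\log\rho$ are narrowly lower semicontinuous. The relative entropy with respect to $e^{-\pi|x|^2}$ is nonnegative and $z\log z\le f(z)$. Together with (W2), this gives
\begin{equation}\label{lower}
-\pi\M\le\cH\le\cU,\qquad|\cW_t|\le\kappa N,
\end{equation}
so we take $K=\pi+\kappa$. Here $\bar\cF$ denotes the energy with potential $\bar W$. Integrating (W4) against two copies of an optimal plan shows that $\cF_t-\bar\cF$ is $L$-Lipschitz for $\W$. We shall also use that an upper bound on $\cU(\rho)$ bounds $\|\rho\|_{L^m}$, and that $\rho_n\to\rho$ in $L^m$ if and only if $\rho_n^{m/2}\to\rho^{m/2}$ in $L^2$.

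\subsection{Auxiliary results}
We quote two standard facts.

\begin{thm}[Heat flow {\cite[Theorems 11.1.4 and 11.2.8]{AGS}}]\label{heat}
Let $G_s$ be the heat kernel. If $\rho,\nu\in\Ptwo$ have finite entropy and $s>0$, then
\[
\W^2(\rho*G_s,\nu)-\W^2(\rho,\nu)\le2s\big(\cH(\nu)-\cH(\rho*G_s)\big).
\]
\end{thm}

\begin{thm}[Autonomous convex flows {\cite[Theorem 4.0.4 and Corollary 2.4.10]{AGS}}]\label{auto}
Let $\cG\ge-KN$ be a time-independent, $\bd$-lower semicontinuous energy with the convexity property \eqref{convex}. Then a curve of steepest descent for $\cG$ starts at every point of finite energy.
\end{thm}

The second fact only serves, as in \cite{PZ}, to provide the curve $u_\infty$. The next two lemmas are variants of \cite[Lemma 3.2.2 and Proposition 3.3.1]{AGS}.

\begin{lemma}[A priori bound]\label{apriori}
Let $u_k\in\X$ and $F_k\ge-KN(u_k)$ for $0\le k\le n$, and put $\delta_k=\bd(u_{k-1},u_k)$. Suppose that $F_0<\infty$ and
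\[
F_k+\frac{\delta_k^2}{4\tau_k}\le F_{k-1}+a_kN(u_{k-1}),\qquad0<\tau_k\le\tau_*,\quad a_k\ge0\qquad(1\le k\le n).
\]
Then $|F_n|+N(u_n)+\sum_k\delta_k^2/\tau_k\le C$ and $\bd^2(u_j,u_n)\le C\sum_{k>j}\tau_k$. The constant depends only on $K$, $F_0$, $N(u_0)$ and an upper bound for $\sum_k(\tau_k+a_k)$.
\end{lemma}

\begin{proof}
The number $e_k=F_k+2KN(u_k)$ dominates $KN(u_k)$ and $|F_k|$. We have
\[
2K\big(N(u_k)-N(u_{k-1})\big)\le4K\delta_k\,\bd(u_*,u_k)\le\frac{\delta_k^2}{8\tau_k}+32K\tau_ke_k,
\]
and hence $(1-32K\tau_k)e_k+\delta_k^2/(8\tau_k)\le(1+a_k)e_{k-1}$. As $32K\tau_k\le\frac12$, all $e_k$ are at most $e_0\exp\sum_j(64K\tau_j+a_j)$. Summing the same inequality now bounds $\sum_k\delta_k^2/\tau_k$, and Cauchy-Schwarz gives the last claim.
\end{proof}

\begin{lemma}[Pointwise compactness]\label{AA}
Let $u_n:[0,\infty)\to\X$ be such that $(u_n(t))_n$ is relatively sequentially $\bs$-compact for each $t$, and $\limsup_n\bd^2(u_n(s),u_n(t))\le C_T|t-s|$ for $s,t\le T$. Then, along a subsequence, $u_n(t)\sar u(t)$ for all $t$, and $\bd^2(u(s),u(t))\le C_T|t-s|$ for $s,t\le T$.
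\end{lemma}

\begin{proof}
Choose a subsequence that converges at all rational times. For $t<T$, any subsequential limit $y$ of $u_n(t)$ satisfies $\bd^2(y,u(q))\le C_T|t-q|$ for all rational $q\le T$. So $y$ is unique and $u_n(t)$ converges. The estimate follows from the lower semicontinuity of $\bd$.
\end{proof}

\begin{lemma}[Jensen's inequality with remainder]\label{jensen}
There is $c=c(m)>0$ such that
\[
\mathbb Ef(Y)-f(\mathbb EY)\ge c\operatorname{Var}(Y^{m/2})
\]
for every random variable $Y\ge0$ for which $Y$ and $f(Y)$ are integrable.
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree $m$, so let $\mathbb EY=1$. The quotient of $f(z)-f(1)-f'(1)(z-1)$ by $(z^{m/2}-1)^2$ is positive and continuous on $[0,\infty)$, with value $2/m$ at $z=1$. Its limit at infinity lies in $(0,\infty]$. So it is at least some $c>0$. Taking expectations gives $\mathbb Ef(Y)-f(1)\ge c\,\mathbb E(Y^{m/2}-1)^2\ge c\operatorname{Var}(Y^{m/2})$.
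\end{proof}

\section{Time-dependent gradient flows in metric spaces}\label{secAbs}

\subsection{Assumptions}
The hypotheses are those of \cite{PZ}, except that a further condition imposed there on the function $\alpha$ is dropped.

\begin{assumption}[The energy]\label{assEP}
The functionals $\cE:\X\to\R\cup\{\infty\}$ and $\cP_t:\X\to\R$ satisfy:
\begin{enumerate}[({A}1)]
\item $\cE\ge-\frac K2N$ and $\cP_t\ge-\frac K2N$ for some $K\ge1$ and all $t\ge0$.
\item $\cE$ is sequentially $\bs$-lower semicontinuous on bounded sets, and bounded subsets of its sublevels are relatively sequentially $\bs$-compact.
\item $\partial_t\cP_t(u)$ exists everywhere. If $t_n\to t$ and $u_n\sar u$ with $(u_n)$ bounded, then $\cP_{t_n}(u_n)\to\cP_t(u)$ and $\partial_t\cP_{t_n}(u_n)\to\partial_t\cP_t(u)$.
\item $|\cP_t(u)-\cP_s(u)|\le N(u)\int_s^t\alpha$ for all $u$ and $s\le t$, where $0\le\alpha\in L^1_{\rm loc}([0,\infty))$.
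\end{enumerate}
\end{assumption}

\begin{assumption}[The slope]\label{assS}
For each $t$, the slope $|\partial\cF_t|$ is sequentially $\bs$-lower semicontinuous. If $u\in\mathrm{AC}^2([0,\infty);\X)$, if $\cF_t(u(t))$ is locally bounded above, and if $|\partial\cF_t|(u(t))|u'|(t)$ is locally integrable, then for $0\le S\le T$
\[
\cF_S(u(S))+\int_S^T\partial_t\cP_t(u(t))\dd t\le\cF_T(u(T))+\int_S^T|\partial\cF_t|(u(t))\,|u'|(t)\dd t.
\]
\end{assumption}

Since $\cE\le\cF_t+\frac K2N$, bounded subsets of sublevels of $\cF_t$ are relatively sequentially $\bs$-compact. By the direct method, $\Phi(\tau,t,z;\cdot)$ therefore has a minimizer for $\tau\le\tau_*$. Likewise, for $a>0$, the functional $\cF_t+a\,\bd(z,\cdot)$ has a minimizer on every closed ball around $z$.

\subsection{The discrete scheme}
For $\tau\le\tau_*$ let $t_k=k\tau$, and let $u_k$ minimize $\Phi(\tau,t_k,u_{k-1};\cdot)$. For $t\in[t_{k-1},t_k)$, define
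\begin{equation}\label{defg}
\bar u_\tau(t)=u_{k-1},\qquad v_\tau(t)=\frac{\bd(u_{k-1},u_k)}\tau,\qquad\frac\tau2g_\tau^2(t)=\cF_{t_k}(u_{k-1})-\min\Phi(\tau,t_k,u_{k-1};\cdot),
\end{equation}
with $g_\tau\ge0$. Summing the definition of $g_\tau$ gives the identity
\begin{equation}\label{discbal}
\cF_{t_k}(u_k)+\frac12\int_0^{t_k}(v_\tau^2+g_\tau^2)\dd t=\cF_0(u_0)+\int_0^{t_k}\partial_t\cP_t(\bar u_\tau(t))\dd t.
\end{equation}
By minimality and (A4), Lemma \ref{apriori} applies with $F_k=\cF_{t_k}(u_k)$ and $a_k=\int_{t_{k-1}}^{t_k}\alpha$. So on bounded time intervals, uniformly in $\tau$, the curve $\bar u_\tau$ stays in a bounded subset of a sublevel of $\cE$, and $v_\tau$ is bounded in $L^2$. Lemma \ref{AA} yields a sequence $\tau\to0$ along which $\bar u_\tau(t)\sar u(t)$ for all $t$, and we may assume $v_\tau\rightharpoonup v$ in $L^2_{\rm loc}$. Then $\bd(u(s),u(t))\le\int_s^tv$, so $u\in\mathrm{AC}^2$ and $|u'|\le v$. All limits below are taken along this sequence.

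\subsection{Passage to the limit}
It remains to compare $g_\tau$ with the slope.

\begin{lemma}[Slope bound]\label{slope}
For every $t\ge0$, one has $|\partial\cF_t|(u(t))\le\liminf_{\tau\to0}g_\tau(t)$.
\end{lemma}

\begin{proof}
Let $a>\liminf g_\tau(t)$, and pass to a subsequence with $\lim g_\tau(t)<a$. Put $z_\tau=\bar u_\tau(t)$, and let $w_\tau$ minimize $\cF_t+a\,\bd(z_\tau,\cdot)$ on the closed ball of radius $a\tau$ around $z_\tau$. Then $\cF_t(w_\tau)\le\cF_t(z_\tau)\le C$, so $(w_\tau)$ is relatively sequentially $\bs$-compact. As $\bd(z_\tau,w_\tau)\to0$, it follows that $w_\tau\sar u(t)$. For $t\in[t_{k-1},t_k)$, condition (A3) thus gives
\[
\int_t^{t_k}\big(\partial_s\cP_s(z_\tau)-\partial_s\cP_s(w_\tau)\big)\dd s=o(\tau).
\]
Suppose that $\bd(z_\tau,w_\tau)=a\tau$. Compare $w_\tau$ with the centre of the ball, and then use it as a competitor in \eqref{defg}:
\[
a^2\tau\le\cF_t(z_\tau)-\cF_t(w_\tau)=\cF_{t_k}(z_\tau)-\cF_{t_k}(w_\tau)+o(\tau)\le\frac\tau2g_\tau^2(t)+\frac\tau2a^2+o(\tau).
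\]
This is impossible for small $\tau$, so $w_\tau$ lies in the open ball. Hence $\cF_t(w_\tau)-\cF_t(y)\le a\,\bd(w_\tau,y)$ for all $y$ near $w_\tau$, which gives $|\partial\cF_t|(w_\tau)\le a$. By lower semicontinuity, $|\partial\cF_t|(u(t))\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAbs}(a)]
Let $\tau\to0$ in \eqref{discbal}, with $t_k\le T<t_{k+1}$. By (A2) and (A3), the integrand on the right is uniformly bounded and converges pointwise. On the left, use lower semicontinuity for the energy and for $\int v_\tau^2$, and use Lemma \ref{slope} with Fatou's lemma for $\int g_\tau^2$. This proves ``$\le$'' in \eqref{balance} for all $T$. In particular, the chain rule of Assumption \ref{assS} applies to $u$. With Young's inequality, it gives ``$\ge$''.
\end{proof}

\section{The Fokker-Planck equation}\label{secFP}

For a test function $\varphi\in\mathcal C_c^\infty(\Rd)$, a density $\rho$ and a vector field $V(x,y)$, put
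\[
\cA(\rho,V)=\int\rho^m\Delta\varphi\dd x-\iint V(x,y)\cdot\nabla\varphi(x)\,\rho(x)\rho(y)\dd x\dd y.
\]
For time-dependent $\rho$ and $V$, define the \emph{residual}
\[
\cR_T(\rho,V)=\int\varphi\,(\rho(T)-\rho_0)\dd x-\int_0^T\cA(\rho(t),V(t))\dd t.
\]
If the residual vanishes for all $T$ and $\varphi$, then $\rho$ is a distributional solution with drift kernel $V$ and initial datum $\rho_0$. Indeed, integration against $\eta'(T)$ gives the weak formulation for the products $\eta(t)\varphi(x)$, and these span a dense set of test functions.

All estimates come from the following lemma on a single step.

\begin{lemma}[One step of the scheme]\label{step}
Let $\tau\le\tau_*$, $t\ge0$, and $\nu\in\Ptwo$ with $\cU(\nu)<\infty$. Then $\frac1{2\tau}\W^2(\nu,\cdot)+\cF_t$ has a minimizer. Every minimizer $\rho$ satisfies, with $\delta=\W(\rho,\nu)$,
\begin{align}
\bar\cF(\rho)+\frac{\delta^2}{4\tau}&\le\bar\cF(\nu)+L^2\tau,\label{s1}\\
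2c\tau\|\nabla\rho^{m/2}\|_{L^2}^2&\le\cH(\nu)-\cH(\rho)+2\kappa\tau N(\rho),\label{s2}\\
\Big|\int\varphi\,(\rho-\nu)\dd x-\tau\cA(\rho,\nabla_xW_t)\Big|&\le\tfrac12\|D^2\varphi\|_\infty\,\delta^2.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
\emph{Existence.} Under quadratic growth, $\cW_t$ alone need not be narrowly lower semicontinuous, so we treat it together with the distance. A minimizing sequence $\rho_j$ has bounded second moments. Along a subsequence, optimal plans $\gamma_j$ from $\rho_j$ to $\nu$ converge narrowly to a plan from some $\rho$ to $\nu$. Now $\frac1{2\tau}\W^2(\rho_j,\nu)+\cW_t(\rho_j)$ is the integral against $\gamma_j\otimes\gamma_j$ of the continuous function
\[
\frac{|x-y|^2+|x'-y'|^2}{4\tau}+\frac12W_t(x,x')\ \ge\ -\kappa(1+|y|^2+|y'|^2).
\]
The integral of the lower bound does not depend on $j$. Hence the integral of the left side is lower semicontinuous along the sequence. The same holds for $\cU$, so $\rho$ is a minimizer.

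\emph{The competitor $\nu$.} It gives $\bar\cF(\rho)+\frac{\delta^2}{2\tau}\le\bar\cF(\nu)+L\delta$, and Young's inequality yields \eqref{s1}.

\emph{The competitor $\rho_s=\rho*G_s$.} Let $g=\rho^{m/2}\in L^2$, with unitary Fourier transform $\hat g$. Apply Lemma \ref{jensen} to $Y=\rho(x-Z)$, where $Z$ has density $G_s$, and integrate in $x$:
\[
\cU(\rho)-\cU(\rho_s)\ge c\big(\|g\|_{L^2}^2-\|g*G_s\|_{L^2}^2\big)=c\int\big(1-e^{-2s|\xi|^2}\big)|\hat g(\xi)|^2\dd\xi.
\]
The function $W_t$ and its Laplacian on $\R^{2d}$ grow at most quadratically. So the heat semigroup on $\R^{2d}$ satisfies $e^{s\Delta}W_t-W_t=\int_0^se^{s'\Delta}\Delta W_t\dd s'$. Integrating against $\frac12\rho\otimes\rho$ and using (W2), we get $\cW_t(\rho_s)-\cW_t(\rho)\le2\kappa sN(\rho_s)$, where $N(\rho_s)=N(\rho)+2sd$. Minimality and Theorem \ref{heat} therefore give
\[
c\int\frac{1-e^{-2s|\xi|^2}}s\,|\hat g(\xi)|^2\dd\xi\le\frac{\cH(\nu)-\cH(\rho_s)}\tau+2\kappa N(\rho_s).
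\]
As $s\to0$, Fatou's lemma and the lower semicontinuity of $\cH$ yield \eqref{s2}.

\emph{The competitor $\mu_s=(\mathrm{id}+s\nabla\varphi)_\#\rho$, for small $|s|$.} Let $\gamma$ be an optimal plan from $\rho$ to $\nu$. The function
\[
s\mapsto\frac1{2\tau}\int|x+s\nabla\varphi(x)-y|^2\dd\gamma+\cU(\mu_s)+\cW_t(\mu_s)
\]
is minimal at $s=0$. With $J_s=\det(I+sD^2\varphi)$, the term $\cU(\mu_s)$ equals $\cH(\rho)-\int\rho\log J_s$ if $m=1$, and $\int f(\rho)J_s^{1-m}$ if $m>1$. The last term may be differentiated under the integral, by (W3) and symmetry. The vanishing of the derivative at $s=0$ thus reads
\[
\int(x-y)\cdot\nabla\varphi(x)\dd\gamma=\tau\cA(\rho,\nabla_xW_t).
\]
Taylor's formula for $\varphi(x)-\varphi(y)$ gives \eqref{s3}.
\end{proof}

The next theorem will be used for both limits.

\begin{thm}[Compactness and stability]\label{compact}
Let $\rho_n:[0,\infty)\to\Ptwo$ be measurable and $\eps_n\to0$. Assume that for each $T$ there is $C_T$ such that, for all $n$ and all $s,t\le T$,
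\begin{equation}\label{bounds}
\begin{gathered}
\M(\rho_n(t))\le C_T,\qquad\cU(\rho_n(t))\le C_T,\qquad\int_0^T\|\nabla\rho_n^{m/2}\|_{L^2}^2\dd t\le C_T,\\
\W^2(\rho_n(s),\rho_n(t))\le C_T(|t-s|+\eps_n).
\end{gathered}
\end{equation}
\begin{enumerate}[(i)]
\item Along a subsequence, $\rho_n\Rightarrow\rho$, and $\rho$ satisfies \eqref{bounds} with $0$ in place of $\eps_n$.
\item Let $V_n(t)=\nabla_xW_{\theta_n(t)}$ with measurable $\theta_n\ge0$. Let $V$ be continuous, with $V_n(\cdot,x,y)\rightharpoonup^*V(\cdot,x,y)$ in $L^\infty(0,\infty)$ for all $x,y$. Then, along that subsequence, $\cR_T(\rho_n,V_n)\to\cR_T(\rho,V)$ for all $T$ and $\varphi$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Lemma \ref{AA} gives a subsequence with $\rho_n(t)\rightharpoonup\rho(t)$ for all $t$. The limit inherits the bounds on $\M$, $\cU$ and $\W$.

Fix $t$, and consider any subsequence along which $\|\nabla\rho_n^{m/2}(t)\|_{L^2}$ is bounded. By Rellich's theorem, $\rho_n(t)$ is then relatively compact in $L^m_{\rm loc}$, and its only possible limit is $\rho(t)$. By tightness, it converges in $L^1(\Rd)$. Sobolev's inequality bounds it in $L^p(\Rd)$ for some $p>m$, so it converges in $L^m(\Rd)$. Consequently, for every $t$ and every $\eta>0$,
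\[
\limsup_{n\to\infty}\Big[\|\rho_n(t)-\rho(t)\|_{L^m}^m-\eta\|\nabla\rho_n^{m/2}(t)\|_{L^2}^2\Big]\le0,
\]
because the gradients are bounded along those $n$ for which the bracket is positive. The bracket is bounded above, uniformly in $n$ and $t\le T$. Fatou's lemma therefore gives
\[
\limsup_{n\to\infty}\int_0^T\|\rho_n(t)-\rho(t)\|_{L^m}^m\dd t\le\eta\,C_T.
\]
As $\eta$ is arbitrary, $\rho_n\Rightarrow\rho$. The gradient bound passes to the limit by weak lower semicontinuity.

(ii) By (i), only the drift term needs attention. For $x\in\Omega=\operatorname{supp}\varphi$, both $|V_n|$ and $|V|$ are at most $C_\Omega(1+|y|^r)$. Splitting the integral at $|y|=R\ge1$ gives
\[
\int(1+|y|^r)\,|\rho_n(t)-\rho(t)|\dd y\le C(R)\|\rho_n(t)-\rho(t)\|_{L^m}+4C_TR^{r-2},
\]
so the left side tends to zero in $L^1(0,T)$. Hence we may replace the two factors $\rho_n$ in the drift term by $\rho$, one after the other, with a vanishing error. What remains is
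\[
\iint\Big[\int_0^T(V_n-V)(t,x,y)\,\rho(t,x)\rho(t,y)\dd t\Big]\cdot\nabla\varphi(x)\dd x\dd y.
\]
Since $(1+|y|^r)\rho(t,x)\rho(t,y)$ is integrable on $(0,T)\times\R^{2d}$, the bracket tends to zero for a.e.\ $(x,y)$, and dominated convergence applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmFP}(a)]
The scheme is solvable by Lemma \ref{step}. Put $\hat\rho_\btau(0)=\rho_0$ and
\[
\hat\rho_\btau(t)=\rho^k,\qquad V_\btau(t)=\nabla_xW_{\omega t_k}\qquad\text{for }t\in(t_{k-1},t_k].
\]
By \eqref{s1}, Lemma \ref{apriori} applies with $F_k=\bar\cF(\rho^k)$ and $a_k=L^2\tau_k$. In view of \eqref{lower}, it gives the bounds on $\M$, $\cU$ and $\W$ in \eqref{bounds} for $\hat\rho_\btau$, with $\eps=|\btau|$. Summing \eqref{s2} and using \eqref{lower} again gives the gradient bound. None of the constants depends on $\btau$ or $\omega$. Summing \eqref{s3} gives, for $T\in(t_{k-1},t_k]$,
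\[
|\cR_T(\hat\rho_\btau,V_\btau)|\le\tfrac12\|D^2\varphi\|_\infty\sum_{j\le k}\W^2(\rho^{j-1},\rho^j)+\tau_k|\cA(\rho^k,\nabla_xW_{\omega t_k})|\le C|\btau|.
\]
Moreover, $V_{\btau_n}(t)\to\nabla_xW_{\omega t}$ uniformly in $t$ at each $(x,y)$. By Theorem \ref{compact}, $\hat\rho_{\btau_n}\Rightarrow\rho_\omega$ along a subsequence, $\rho_\omega$ solves \eqref{FP}, and $\rho_\omega$ satisfies \eqref{bounds} with $\eps=0$. This contains the asserted estimate.

Finally, $\W^2(\bar\rho_{\btau,\omega}(t),\hat\rho_\btau(t))\le C|\btau|$, so the two interpolations have the same narrow limits. They also have the same strong limits. For equal steps this is clear, since they differ by a time shift of one step. For arbitrary steps it follows from Lemma \ref{shift}.
\end{proof}

\section{The high-frequency limit}\label{secHF}

\subsection{Convex gradient flows in metric spaces}
Assume the hypotheses of Theorem \ref{thmAbs}(b). The key observation is that a curve of steepest descent almost performs a step of the scheme.

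\begin{lemma}[Uniform bound and variational inequality]\label{evi}
Let $\cG_t$ be either $\cF_{\omega t}$ or $\bar\cF$, and let $u$ be a curve of steepest descent for $\cG_t$ starting at $u_0$. Then $\bar\cF\circ u$ is locally absolutely continuous, and $\int_0^T|u'|^2\le C(T,u_0)$ independently of $\omega$. For a.e.\ $t$, as $h\searrow0$,
\begin{equation}\label{EVI}
\frac{\bd^2(u(t+h),y)-\bd^2(u(t),y)}{2h}+\frac\lambda2\bd^2(u(t),y)\le\cG_t(y)-\cG_t(u(t))+o(1),
\end{equation}
uniformly for $y$ in bounded sets.
\end{lemma}

\begin{proof}
Write $z=u(t)$, $w=u(t+h)$ and $g=|\partial\cG_t|(z)$. For a.e.\ $t$, the slope $g$ is finite, and \eqref{balance} and (A3) give
\begin{equation}\label{expand}
\bd(z,w)=h|u'|(t)+o(h),\qquad\cG_t(w)=\cG_t(z)-\frac h2\big(|u'|^2(t)+g^2\big)+o(h).
\end{equation}
The function $\cG_t(u(t))$ is locally absolutely continuous by \eqref{balance}, and $\cQ_{\omega t}(u(t))$ is so by (A4) and the Lipschitz condition. Hence the same holds for $\bar\cF\circ u$. As $\cG_t-\bar\cF$ is $L$-Lipschitz, \eqref{expand} yields
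\[
(\bar\cF\circ u)'\le-\tfrac12|u'|^2+L|u'|\le-\tfrac14|u'|^2+L^2.
\]
So Lemma \ref{apriori} applies to the values of $u$ on any fine partition, with $F_k=\bar\cF(u(t_k))$ and $a_k=L^2\tau_k$. It bounds $|\bar\cF(u(T))|$, and the last display then bounds $\int_0^T|u'|^2$.

Now let $\Psi=\frac1{2h}\bd^2(z,\cdot)+\cG_t$. By \eqref{expand}, $\Psi(w)=\cG_t(z)-\frac h2g^2+o(h)$. For any $a>g$, we have $\cG_t\ge\cG_t(z)-a\,\bd(z,\cdot)$ in some ball around $z$. Outside that ball, $\cG_t\ge\cG_t(z)-C\bd^2(z,\cdot)$ by (A1). Thus $\inf\Psi\ge\cG_t(z)-\frac h2a^2$ for small $h$. It follows that $\Psi(w)\le\inf\Psi+\eps$ with $0<\eps=o(h)$. Apply \eqref{convex}, averaged in time if $\cG_t=\bar\cF$, with $y_0=w$ and $y_1=y$. Its left side is at least $\Psi(w)-\eps$, so
\[
\frac{1+\lambda h}{2h}(1-s)\,\bd^2(w,y)\le\Psi(y)-\Psi(w)+\frac\eps s.
\]
For $s=\sqrt{\eps h}$, both $s/h$ and $\eps/s$ tend to zero, and \eqref{EVI} follows.
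\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAbs}(b)]
Assumptions \ref{assEP} and \ref{assS} are preserved by rescaling time, so part (a) provides $u_\omega$. The energy $\bar\cF=\cF_0-\cQ_0$ is $\bd$-lower semicontinuous, and it inherits \eqref{convex} and the lower bound by averaging. So Theorem \ref{auto} provides $u_\infty$.

For any such curves, let $D(t)=\bd(u_\omega(t),u_\infty(t))$. Add \eqref{EVI} for $u_\omega$ with $y=u_\infty(t)$ to \eqref{EVI} for $u_\infty$ with $y=u_\omega(t+h)$, and let $h\searrow0$. Since $\bar\cF\circ u_\omega$ is continuous, we obtain for a.e.\ $t$
\[
\tfrac12(D^2)'(t)+\lambda D^2(t)\le q(t):=\cQ_{\omega t}(u_\infty(t))-\cQ_{\omega t}(u_\omega(t)).
\]
On an interval $I$ of length $1/\omega$, one has $\int_I\cQ_{\omega t}(y)\dd t=0$ for each fixed $y$. Freezing both curves at the left end of $I$ therefore shows that $|\int_Iq|\le\frac L\omega\int_I(|u_\omega'|+|u_\infty'|)$. On a final incomplete period we use $|q|\le LD$. By Lemma \ref{evi}, for $t\le T$,
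\[
\Big|\int_0^tq\Big|\le\frac{2L}\omega\int_0^T\big(|u_\omega'|+|u_\infty'|\big)\le\frac C\omega.
\]
Thus $D^2(t)\le2C/\omega+2|\lambda|\int_0^tD^2$, and Gronwall's inequality gives the rate.
\end{proof}

\subsection{The averaged Fokker-Planck equation}

\begin{proof}[Proof of Theorem \ref{thmFP}(b)]
By the proof of part (a), the curves $\rho_{\omega_n}$ satisfy \eqref{bounds} with $\eps_n=0$, and $\cR_T(\rho_{\omega_n},V_n)=0$ for $V_n(t)=\nabla_xW_{\omega_nt}$. For fixed $(x,y)$, the Riemann-Lebesgue lemma for periodic functions gives $V_n(\cdot,x,y)\rightharpoonup^*\nabla_x\bar W(x,y)$. By Theorem \ref{compact}, $\rho_{\omega_n}\Rightarrow\rho_\infty$ along a subsequence, and $\cR_T(\rho_\infty,\nabla_x\bar W)=0$ for all $T$ and $\varphi$.
\end{proof}

\appendix
\section{Unequal time steps}

The interpolation in \eqref{MM} keeps the value $\rho^k$ for a time $\tau_{k+1}$, whereas \eqref{s2} controls $\rho^k$ with the weight $\tau_k$. This matters if the ratios of consecutive steps are unbounded. One more competitor covers that case.

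\begin{lemma}[Comparison of the interpolations]\label{shift}
Along the subsequence chosen in the proof of Theorem \ref{thmFP}(a), $\bar\rho_{\btau_n,\omega}^{\,m/2}-\hat\rho_{\btau_n}^{\,m/2}\to0$ in $L^2((0,T)\times\Rd)$ for every $T$.
\end{lemma}

\begin{proof}
Let $\delta_k=\W(\rho^{k-1},\rho^k)$, and write $B(\zeta)=\iint\bar W\dd\zeta\dd\zeta$ for signed measures $\zeta$. The mixture $\mu=\frac12(\rho^{k-1}+\rho^k)$ is within distance $\delta_k$ of both $\rho^{k-1}$ and $\rho^k$. Minimality, and Lemma \ref{jensen} for a variable with two values, give
\begin{align*}
\bar\cF(\rho^k)-L\delta_k\le\bar\cF(\mu)&\le\tfrac12\bar\cF(\rho^{k-1})+\tfrac12\bar\cF(\rho^k)\\
&\quad-\tfrac c4\big\|(\rho^k)^{m/2}-(\rho^{k-1})^{m/2}\big\|_{L^2}^2-\tfrac18B(\rho^k-\rho^{k-1}).
\end{align*}
For $t_{k-1}\le T$, the numbers $\bar\cF(\rho^{k-1})-\bar\cF(\rho^k)+L^2\tau_k$ are nonnegative by \eqref{s1}. By Lemma \ref{apriori}, their sum is bounded and $\delta_k^2\le C|\btau|$. Integration in time therefore yields
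\[
\frac c2\int_0^T\big\|\hat\rho_\btau^{\,m/2}-\bar\rho_{\btau,\omega}^{\,m/2}\big\|_{L^2}^2\dd t\le C|\btau|^{1/2}+\frac14\int_0^T\big|B\big(\hat\rho_\btau(t)-\bar\rho_{\btau,\omega}(t)\big)\big|\dd t.
\]
The last integrand is uniformly bounded, so it suffices to show that $B(\zeta_n)\to0$ for $\zeta_n=\hat\rho_{\btau_n}(t)-\bar\rho_{\btau_n,\omega}(t)$ and fixed $t$.

As $\zeta_n$ has total mass zero, we may replace $\bar W$ in $B$ by $Z(x,y)=\bar W(x,y)-\bar W(x,0)-\bar W(0,y)$. This function satisfies
\[
\frac{Z(x,y)}{(1+|x|^2)(1+|y|^2)}\to0\qquad\text{as }|x|+|y|\to\infty.
\]
Indeed, if $|x|,|y|\ge R$, the quotient is $O(R^{-2})$ by (W2). If $|x|\le R$, then $|Z|\le C(R)(1+|y|^r)$ with $r<2$ by (W3), and the case $|y|\le R$ is symmetric. The measures $(1+|x|^2)(1+|y|^2)\,\zeta_n\otimes\zeta_n$ have bounded total variation. They tend to zero against compactly supported continuous functions, because both interpolations have the same narrow limit. Hence they tend to zero against the quotient above, that is, $B(\zeta_n)\to0$.
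\end{proof}

\end{document}
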